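\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}

\begin{document}
\title{Worst-Case Awake Complexity of MIS:\\ Below $\log\log n$, but Not Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the sleeping model of distributed computing, a node is charged only for the rounds in which it is awake. A maximal independent set (MIS) can be computed with $O(1)$ awake rounds per node on average. For the \emph{worst-case awake complexity}, the best known bound is $O(\log\log n)$, due to Dufoulon, Moses, and Pandurangan [PODC 2023], even with unbounded messages. No super-constant lower bound was known.

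\smallskip
We improve both sides. First, we give a randomized MIS algorithm in the $\LOCAL$ model with worst-case awake complexity $O(\sqrt{\log\log n})$ and round complexity $\poly(\log n)$. Its main tool lets nodes learn their $O(\log n)$-hop neighborhoods in $O(1)$ awake rounds, once a set of edges of polylogarithmic out-degree has been set aside.

\smallskip
Second, we prove that every MIS algorithm has worst-case awake complexity $\Omega(\log^* n)$. This holds for randomized algorithms with unbounded messages and an arbitrary number of rounds.
\end{abstract}

\section{Introduction}
The energy used by a distributed algorithm depends largely on how often its nodes have to switch on. Chatterjee, Gmyr, and Pandurangan~\cite{CGP20} formalized this as \emph{awake complexity}, and showed that a maximal independent set (MIS) can be computed with $O(1)$ awake rounds per node on average. Ghaffari and Portmann~\cite{GP22} achieved this average within $O(\log n)$ rounds, and closed by asking what can be guaranteed for every node. That question is the subject of this paper.

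\subsection{Model and Motivation}
\paragraph{The $\LOCAL$ Model} The network is an $n$-node graph $G=(V,E)$. Nodes know $n$ and have unique $O(\log n)$-bit identifiers and private random bits. In each synchronous round, a node may send an arbitrary message to each neighbor. The $\CONGEST$ model limits messages to $O(\log n)$ bits.

\paragraph{Sleeping and Awake Complexity} Nodes know the round number. At the end of an awake round, a node chooses its next awake round, and it sleeps in between. A message is delivered only if both endpoints are awake. The \emph{worst-case awake complexity} is the largest number of awake rounds of any node. The round complexity counts all rounds.

\paragraph{Motivation} The average number of awake rounds measures the total energy spent. When each node has its own battery, the maximum determines when the first node runs out.

\subsection{State of the Art}
\paragraph{Round Complexity} An MIS can be computed in $O(\log n)$ rounds with high probability\footnote{We write w.h.p.\ for probability at least $1-n^{-c}$, where the constant $c$ can be made arbitrarily large.}~\cite{Lub86,ABI86}. Improving on~\cite{KMW16}, Khoury and Schild~\cite{KS26} recently announced an $\Omega(\log n/\log\log n)$ lower bound.

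\paragraph{Awake Complexity --- Randomized Algorithms} Dufoulon, Moses, and Pandurangan~\cite{DMP23} obtained worst-case awake complexity $O(\log\log n)$ in $\poly(\log n)$ rounds. Ghaffari and Portmann~\cite{GP23} reduced the number of rounds to $O(\log^2 n)$. These algorithms work in $\CONGEST$, and no better awake complexity was known in $\LOCAL$.

\paragraph{Awake Complexity --- Deterministic Algorithms} In $\LOCAL$, Barenboim and Maimon~\cite{BM21} achieved $O(\log\Delta+\log^* n)$ for maximum degree $\Delta$. Balliu, Fraigniaud, Olivetti, and Rabie~\cite{BFOR24} achieved $O(\sqrt{\log n}\log^* n)$.

\paragraph{Lower Bounds} Awake lower bounds are known for global problems such as broadcast~\cite{CDH18,AMP22}, for problems that are hard because of congestion~\cite{DPR26}, and for MIS in radio networks, where messages collide~\cite{BDD25}. To our knowledge, none was known for MIS in the present model. Round lower bounds do not transfer, since a node can hear from far away in a few awake rounds. In particular, Linial's $\Omega(\log^* n)$ bound for cycles~\cite{Lin92} does not apply. On a graph of bounded degree, the greedy algorithm in identifier order needs only $O(1)$ awake rounds: a node wakes up for its own turn and for those of its neighbors.

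\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Is $\Theta(\log\log n)$ the worst-case awake complexity of MIS? If it is not, does a constant number of awake rounds suffice?}
\end{minipage}
\end{center}

\subsection{Our Contribution}
In the $\LOCAL$ model, the answer to both parts is no.

\paragraph{Contribution for upper bounds.}
\begin{theorem}\label{thm:upper}
There is a randomized algorithm in the $\LOCAL$ model that computes an MIS of any $n$-node graph w.h.p., with
\begin{itemize}
\item $O(\sqrt{\log\log n})$ worst-case awake complexity, and
\item $\poly(\log n)$ round complexity.
\end{itemize}
\end{theorem}

Any further asymptotic improvement would also improve the deterministic state of the art. Indeed, the derandomization of Chang, Kopelowitz, and Pettie~\cite{CKP19} applies unchanged to awake complexity. It turns a randomized bound $f(n)$ into a deterministic bound $f(2^{O(n^2)})$, so $o(\sqrt{\log\log n})$ would become $o(\sqrt{\log n})$.

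\paragraph{Contribution for lower bounds.}
\begin{theorem}\label{thm:lower}
Suppose that, on every $n$-node graph of maximum degree at most $\Delta$, an algorithm in the $\LOCAL$ model computes an MIS using at most $k$ awake rounds per node, with probability at least $2/3$. Then, regardless of its round complexity,
\[k=\Omega(\min\{\log^* n,\ \log\log\Delta\}).\]
In particular, $k=\Omega(\log^* n)$ on general graphs.
\end{theorem}

The core of the proof is the following bound. Section~\ref{sec:setting} specifies its setting.

\begin{theorem}\label{thm:tree}
Let $d\ge16$. If an algorithm on the infinite $d$-regular tree uses at most $k$ awake rounds per node and always outputs an independent set, then each node is in this set with probability at most $2^{O(k)}\ln\ln d/d$.
\end{theorem}

An MIS of a random $d$-regular graph has density $\Omega(\log d/d)$. So an algorithm needs $\Omega(\log\log d)$ awake rounds on such a graph unless it can tell the graph from a tree. Our algorithm gets below this bound by exploiting the cycles that a dense finite graph must contain.

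\subsection{Other Related Work and Sources of Ideas}
The algorithm uses the wake-up schedule of~\cite{BM21}, the degree reduction of greedy MIS~\cite{BFS12}, and shattering~\cite{BEPS16}. Its clean-up part adapts the cluster contraction of~\cite{BFOR24}. Lemma~\ref{lem:gather} is in the spirit of the sampling lemma of Karger, Klein, and Tarjan~\cite{KKT95}, and it counts records as in Cohen's least-element lists~\cite{Coh97}.

For the lower bound, Lemma~\ref{lem:split} is inspired by the skew two-families theorem~\cite{Fra82}. Lemma~\ref{lem:chains} builds on the observation, used in~\cite{CDH18,AMP22}, that a sleeping node blocks information on a path. Without a limit on awake rounds, the optimal density of local algorithms on regular trees is $(1+o(1))\ln d/d$~\cite{RV17}.

\section{Preliminaries}
Throughout, $S$ is the independent set under construction. A node is \emph{decided} if it or one of its neighbors is in $S$. The \emph{greedy MIS} for an order visits the nodes in that order and adds each node that is still undecided.

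\begin{lemma}[Fischer and Noever~\cite{FN18}]\label{lem:greedy}
For any graph with at most $n$ nodes and a uniformly random order, the parallel implementation of greedy MIS finishes in $O(\log n)$ rounds w.h.p. Thus each node can compute its output from its $O(\log n)$-hop neighborhood.
\end{lemma}

\begin{lemma}[Linial~\cite{Lin92}]\label{lem:linial}
One round suffices to turn a proper $c$-coloring of a graph of maximum degree $D$ into a proper $O(D^2\log c)$-coloring.
\end{lemma}

\begin{lemma}[Barenboim and Maimon~\cite{BM21}]\label{lem:schedule}
Consider $s$ consecutive steps. Each node is assigned to at most one step and can join $S$ only in that step. With $s$ extra rounds, and $O(\log s)$ extra awake rounds per assigned node, each assigned node learns before its step whether a neighbor joined in an earlier step.
\end{lemma}
\begin{proof}
Make the steps the leaves of a balanced binary tree. Each inner vertex has an announcement round between the steps of its left subtree and those of its right subtree. A node attends the rounds of all ancestors of its step. Nodes of different steps meet at their lowest common ancestor.
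\end{proof}

A \emph{cluster} is a connected set of nodes, all of which know the subgraph that it induces. Our clusters are disjoint and have diameter $\poly(\log n)$. Two clusters are adjacent in the \emph{cluster graph} if an edge joins them. A round of the cluster graph is simulated by an exchange across edges, a convergecast, and a broadcast. This takes $\poly(\log n)$ rounds and costs the members of awake clusters $O(1)$ awake rounds~\cite{BM21,BFOR24}. The next lemma is a variant of the merging step of~\cite{BFOR24}.

\begin{lemma}\label{lem:merge}
Let $\rho\ge1$ be a constant, and let $X$ be a set of clusters with integer keys from a range of size $\poly(\log n)$. Call $x\in X$ a \emph{root} if no cluster of $X$ within distance $\rho$ has a larger key. In $O(1)$ awake rounds and $\poly(\log n)$ rounds, the clusters within distance $\rho$ of $X$ can be merged into connected groups of radius $\poly(\log n)$, each containing exactly one root. If the roots have pairwise distance at least $3$, each root's group contains all its neighbors.
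\end{lemma}
\begin{proof}
Each of these clusters computes a pair: the largest key within distance $\rho$, and its distance to the nearest cluster with that key. A non-root that is adjacent to a root takes such a root as its parent. Any other non-root takes the next cluster on a shortest path to that key.

Number all possible pairs from $2$ upward, by decreasing key and then increasing distance. Label roots by $0$, their other neighbors by $1$, and all remaining clusters by the numbers of their pairs. Each parent has a smaller label than its children. Now sweep through the labels in decreasing order and then in increasing order. A cluster wakes up only for its own label and its parent's. The first sweep collects each group at its root, and the second distributes it.
\end{proof}

\section{The MIS Algorithm}
We prove Theorem~\ref{thm:upper}. Assume that $n$ is large, and let $C$ denote a sufficiently large constant, not necessarily the same in each definition. Put
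\[\kappa=\lceil\sqrt{\log\log n}\,\rceil,\qquad b=2^\kappa .\]

\paragraph{Algorithm Outline} Part I runs once and sets up teams of relay nodes. It is followed by $O(\kappa)$ \emph{stages}, each consisting of Parts II and III. Part II uses the teams to reduce the degrees of the undecided nodes, and it fails only in small regions. Part III decides all nodes in those regions. A node pays $O(1)$ awake rounds in an ordinary stage, and pays $O(\kappa)$ only in a stage that decides it.

\subsection{Part I}
An \emph{arc} is an ordered pair of adjacent nodes, going from its tail to its head.

\begin{lemma}\label{lem:gather}
Let $g,r=O(\log n)$. In $O(1)$ awake rounds and $\poly(\log n)$ rounds, we can partition $V$ into \emph{teams} $L^1,\dots,L^g$ and compute arc sets $F_1,\dots,F_g$, with each arc known to its tail. W.h.p., for every $i$:
\begin{enumerate}
\item[(A)] Each node is the tail of at most $a_0=\Theta(\log^6 n)$ arcs of $F_i$.
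\item[(B)] For every $P\subseteq V\setminus L^i$ that spans no arc of $F_i$, the nodes of $P$ can learn their $r$-hop neighborhoods in $G[P]$, including inputs, in $\poly(\log n)$ rounds. Only nodes of $P\cup L^i$ wake up for this, $O(1)$ times each.
\end{enumerate}
\end{lemma}

\paragraph{Algorithm, Part I} Let $m=Cr\lceil\log n\rceil$. Each node picks a uniformly random pair $(i,t)\in[g]\times[m]$ and joins \emph{layer} $t$ of team $i$. It also picks a random priority $\pi(v)$. The priorities are distinct w.h.p., and we condition on this.

Fix a team $i$, with layers $L_1,\dots,L_m$. For every $v\in V$, define
\[f_0(v)=\pi(v),\qquad f_t(v)=\max\{f_{t-1}(u):u\in N(v)\cap L_t\},\]
where $\max\emptyset=-\infty$. Put the arc $(v,u)$ in $F_i$ if $u\in N(v)\setminus L^i$ and $f_{t-1}(u)>f_t(v)$ for some $t\in[m]$.

In round $t<m$, only layers $t$ and $t+1$ are awake, and each $u\in L_t$ sends $f_{t-1}(u)$. Thus every node of layer $t+1$ learns its own value $f_t$. Afterwards, all nodes wake up for two rounds. In the first, each node announces its team, its layer, and its value. From this, each node computes all its values $f_t$, for all teams. In the second round, neighbors exchange these values, which determines the arcs.

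\paragraph{Analysis, Part I}
\begin{proof}[Proof of Lemma~\ref{lem:gather}]
For (A), fix $v$ and $t$. Reveal the priorities and the layers $L_1,\dots,L_{t-1}$, which determines $f_{t-1}$ everywhere. Each node outside these layers is in $L_t$ independently with probability at least $1/(gm)$. Let $K=Cgm\lceil\log n\rceil$. If $v$ has at least $K$ neighbors outside these layers, then w.h.p.\ one of the $K$ with the largest values of $f_{t-1}$ is in $L_t$. Hence $v$ gets at most $K$ arcs because of $t$, and at most $mK=O(\log^6 n)$ in total.

For (B) and $t\ge1$, let $A_t(v)$ be the set of nodes $x_1$ that start a path $x_1,\dots,x_t$ with $x_\tau\in L_\tau$ for all $\tau$ and $x_t\in N(v)$. Then $f_t(v)$ is the largest priority in $A_t(v)$. The sets $A_t(v)$ do not depend on the priorities.

Fix nodes $u,v$ and a length $\ell\in[r]$. For $1\le j\le m/\ell$, let $B_j=A_{j\ell}(u)$ if $j$ is even and $B_j=A_{j\ell}(v)$ if $j$ is odd. Let $y_j$ be the largest priority in $B_j$. List the nodes of $\bigcup_j B_j$ in order of first appearance. Each $y_j$ that exceeds all its predecessors yields a new record (left-to-right maximum) of the priorities in this list. Position $p$ is a record with probability $1/p$, independently of the other positions. So the number $R$ of records satisfies $\E[2^R]\le\prod_{p\le n}(1+1/p)=n+1$. Hence w.h.p., for all $i,u,v,\ell$ at once, $y_j$ exceeds all its predecessors only $O(\log n)$ times.

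Now suppose that $u$ and $v$ are joined by a path of length $\ell\le r$ in $G[P]$. Adjacent nodes $w,w'\in P$ satisfy $f_{t-1}(w)\le f_t(w')$ for all $t$, as otherwise $(w',w)\in F_i$. Walking back and forth along the path gives
\[\pi(u)\le y_1\le y_2\le\cdots.\]
This sequence has at least $C\log n$ terms $y_j$, so two consecutive ones are equal. Therefore $A_t(u)$ and $A_{t'}(v)$ have a common node $x$, for some $t,t'\ge1$.

The nodes of $P$ gather their neighborhoods as follows. They first learn their neighbors in $P$, and hand these lists and their inputs to all their neighbors in $L^i$. The team floods everything from layer $m$ down to layer $1$ and back up to layer $m$, with two layers awake at a time. Finally, the team hands everything to its neighbors in $P$. The data of $u$ reaches $x$ on the way down and a neighbor of $v$ on the way up.
\end{proof}

We apply the lemma with $g=\lceil\log n\rceil$, and with $r=O(\log n)$ large enough for Lemma~\ref{lem:greedy}.

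\subsection{Part II}
At the start of a stage, the undecided nodes induce a graph $H$ with a known degree bound $\Delta>b$. The stage lowers this bound to $\Delta'$ in $s=Cb\kappa^2$ \emph{steps}. Each step has a set of arcs, with out-degree at most $a$, and a marking probability $q$. Let $\Delta^*=(16a_0)^4$.
\begin{itemize}
\item If $\Delta>\Delta^*$, let $\Delta'=\max\{\Delta^{1/b},\Delta^*\}$, $a=a_0$, and $q=1/\sqrt{\Delta'}$. Each step gets a previously unused team, together with its arcs.
\item If $\Delta\le\Delta^*$, let $\Delta'=\Delta/b$, $a=\Delta$, and $q=1/(32\Delta)$. The steps have no teams, and each edge of $H$ is an arc in both directions.
\end{itemize}
In both cases, for large enough $C$,
\begin{equation}\label{eq:params}
aq\le\tfrac12,\qquad (16aq)^{s/4}\le\Delta^{-67},\qquad e^{-q\Delta's/8}\le\Delta^{-66}.
\end{equation}
In the first case this follows from $16aq\le(\Delta')^{-1/4}\le\Delta^{-1/(4b)}$ and $q\Delta'\ge\ln n\ge\ln\Delta$. In the second it follows from $16aq=1/2$, $q\Delta'=1/(32b)$, and $\log\Delta=O(\kappa^2)$.

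\paragraph{Algorithm, Part II} For each step, every node of $H$ independently marks itself with probability $q$, and the step gets a fresh random order of the nodes. One initial round tells all marks to the neighbors in $H$. A node is \emph{blocked} in a step if it has an arc to a node of $H$ that is marked in that step. The \emph{participants} of a step are the nodes that are marked, unblocked, outside the step's team, and still undecided. They add their greedy MIS to $S$.

No arc joins two participants. If $\Delta>\Delta^*$, they therefore compute the greedy MIS by Lemmas~\ref{lem:gather}(B) and~\ref{lem:greedy}. Otherwise they are pairwise non-adjacent and all join.

Assign each node to the first step in which it is marked, unblocked, and outside the team. The node knows this step after the initial round, and it is decided by the end of this step. It uses Lemma~\ref{lem:schedule} to learn whether it is still undecided when the step begins. Thus assigned nodes pay $O(\log s)=O(\kappa)$ awake rounds.

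After the last step, all nodes of $H$ wake up for $O(1)$ rounds. A node is \emph{bad} if it is undecided and has more than $\Delta'$ undecided neighbors. Let $B$ consist of all nodes of $H$, decided or not, that are within distance $4$ of a bad node.

\paragraph{Analysis, Part II} Distances are measured in $H$. Call a set \emph{separated} if its nodes have pairwise distance at least $5$.

\begin{lemma}\label{lem:bad}
For each separated set $W$, the probability that all its nodes are bad is at most $3\cdot2^{|W|}\Delta^{-22|W|}$.
\end{lemma}
\begin{proof}
Fix all randomness except the marks, which we reveal lazily. In each step, visit the nodes of $H$ in the order of that step. Skip the turn of $v$ if $v$ is decided, is in the team, or has an arc to a node already revealed to be marked. Otherwise, reveal the mark of $v$, unless it is already known. If $v$ is marked, it \emph{inspects} the heads of its arcs in $H$, meaning that we reveal their marks. The inspection \emph{fails} if one of them is marked. If it does not fail, $v$ joins $S$. This process produces the same set $S$ as the algorithm. Given the history, an inspection fails with probability at most $aq$.

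A \emph{trial} is a turn that is not skipped and that begins with the mark of $v$ unrevealed. Given the history, a trial puts $v$ in $S$ with probability at least $q(1-aq)\ge q/2$. A node $x$ is \emph{spoiled} in a step if the first inspection of that step that includes $x$ fails.

Suppose that $x$ is undecided after a step in which it is neither blocked nor in the team. Its turn was not skipped. If that turn was not a trial, then $x$ had been inspected. The first such inspection failed, since $x$ has no neighbor in $S$. So $x$ either had a trial or is spoiled. Also, $x$ is in the team in at most one step, and $s/2-1\ge s/4$. Hence every bad node $w$ satisfies one of the following:
\begin{enumerate}
\item[(1)] some neighbor of $w$ is blocked in at least $s/4$ steps;
\item[(2)] some neighbor of $w$ is spoiled in at least $s/4$ steps;
\item[(3)] the neighbors of $w$ have at least $\Delta's/4$ trials, and none succeeds.
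\end{enumerate}

Fix $p$ nodes of $W$. For (1) and (2), we choose a neighbor of each of them and $\lceil s/4\rceil$ steps for that neighbor, in at most $(\Delta2^s)^p$ ways. The chosen neighbors have pairwise distance at least $3$. For (1), the blocking events therefore depend on disjoint sets of marks, and each has probability at most $aq$. For (2), no inspection includes two chosen neighbors, so each chosen pair of a neighbor and a step needs its own failed inspection. In either case, the probability that the condition holds for all $p$ nodes is at most $(\Delta(16aq)^{s/4})^p$.

For (3), count the first $\lceil\Delta's/4\rceil$ trials in each of the $p$ disjoint neighborhoods. The probability that they all occur and fail is at most $(1-q/2)^{p\Delta's/4}$.

By~\eqref{eq:params}, each of the three bounds is at most $\Delta^{-66p}$. If all nodes of $W$ are bad, at least a third of them satisfy the same condition. A union bound over the condition and the subset finishes the proof.
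\end{proof}

\begin{lemma}\label{lem:shatter}
W.h.p., every separated set of bad nodes within one component of $H[B]$ has size $O(\log n)$.
\end{lemma}
\begin{proof}
Extend the set to a maximal separated set $W$ of bad nodes in that component. Every node of the component is within distance $8$ of $W$. Hence $W$ is connected in the power graph $H^{17}$, whose maximum degree is at most $\Delta^{18}$. If $|W|\ge t$, then $W$ has a connected subset of size exactly $t$. There are at most $n(4\Delta^{18})^t$ connected sets of that size. By Lemma~\ref{lem:bad}, the probability that one of them is separated and entirely bad is at most $3n(8\Delta^{-4})^t\le3n2^{-t}$. Take $t=C\lceil\log n\rceil$.
\end{proof}

\subsection{Part III}
We first handle cluster graphs of small degree.

\begin{lemma}\label{lem:low}
Consider a cluster graph of maximum degree at most $b$, in which each node knows whether it is decided. All its nodes can be decided in $O(\kappa)$ awake rounds and $\poly(\log n)$ rounds.
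\end{lemma}
\begin{proof}
Starting from the identifiers, two applications of Lemma~\ref{lem:linial} color the clusters with $O(b^2\log(b^2\log n))=b^{O(1)}$ colors. Treat the colors as the steps of Lemma~\ref{lem:schedule}. In its step, each cluster adds an MIS of its undecided nodes to $S$.
\end{proof}

\begin{lemma}\label{lem:cleanup}
W.h.p., all nodes of $B$ can be decided in $\poly(\log n)$ rounds. This costs the nodes of $B$ at most $O(\kappa)$ awake rounds, and the other nodes of $H$ only $O(1)$.
\end{lemma}
\begin{proof}
Each bad node draws a geometric key with $\Pr[\text{key}\ge j]=2^{-j}$. W.h.p., all keys are $O(\log n)$. Apply Lemma~\ref{lem:merge} to $H$, with singleton clusters, $\rho=4$, and the bad nodes as $X$. This partitions $B$ into clusters.

If $y$ nodes of a fixed ball have key at least $j$, then one of them has a larger key with probability $1-2^{-y}$. So w.h.p.\ the largest key in each ball of radius $4$ is attained $O(\log n)$ times. Roots within distance $4$ of each other have equal keys. Hence each root has only $O(\log n)$ other roots within distance $4$. By Lemma~\ref{lem:shatter}, each component of $H[B]$ thus contains at most $\Lambda=O(\log^2 n)$ clusters.

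Repeat the following on the graph of the remaining clusters.
\begin{enumerate}
\item Apply Lemma~\ref{lem:linial} to the square of this graph. This gives $O(\Lambda^2\log n)$ keys that are distinct within distance $2$.
\item Let $X$ be the set of clusters of degree greater than $b$, and apply Lemma~\ref{lem:merge} with $\rho=2$.
\item The clusters at distance more than $2$ from $X$ have degree at most $b$. Decide their nodes by Lemma~\ref{lem:low}, use one round to inform the nodes of the other remaining clusters, and remove them.
\end{enumerate}
The roots have pairwise distance at least $3$, so each new cluster contains more than $b$ old ones. Therefore nothing remains after $O(\log\Lambda/\log b)=O(\kappa)$ repetitions. A node pays $O(1)$ per repetition and takes part in Lemma~\ref{lem:low} once. Each cluster is a connected union of at most $\Lambda$ initial clusters, so diameters stay $\poly(\log n)$. A last round, with all nodes of $H$ awake, announces the new members of $S$.
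\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run Part I, and then run stages starting from $\Delta=n$. Each stage decides all its bad nodes, so $\Delta'$ is a valid degree bound for the next stage. Once $\Delta\le b$, finish by Lemma~\ref{lem:low} with singleton clusters.

There are $O(\log\log n/\log b)=O(\kappa)$ stages with $\Delta>\Delta^*$, and $O(\log\Delta^*/\log b)=O(\kappa)$ further stages. The total number of steps is $O(\kappa s)=2^{O(\kappa)}\le g$, so there are enough teams. The round complexity is $\poly(\log n)$. W.h.p., all the events used above hold together. Then only undecided nodes join $S$, adjacent nodes never join simultaneously, and all nodes end up decided. So $S$ is an MIS.

A node pays $O(1)$ awake rounds in Part I, $O(1)$ in the one step of its team, and $O(1)$ in each stage. It pays a further $O(\kappa)$ if it is assigned to a step, lies in $B$, or reaches the final phase. Each of these happens at most once, because the node is decided afterwards. The total is $O(\kappa)$.
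\end{proof}

\section{The Lower Bound}
\subsection{Roadmap}
Each node of the tree has, at each time, a conditional probability of ending up in $S$. Call a node \emph{committed} once this probability has reached $1/\ln d$. We show that a node can avoid many neighbors only if they have committed, it has not, and it is awake to hear about it. On the other hand, with few awake rounds we can find two large classes of future members of $S$ for which this never happens. These classes cannot avoid each other, which proves Theorem~\ref{thm:tree}.

We then bound the distance from which a node's output can be influenced, independently of the number of rounds. This transfers the result to finite graphs.

\subsection{Setting}\label{sec:setting}
The nodes of the infinite $d$-regular tree receive independent, identically distributed \emph{labels} from a finite set. A label consists of an identifier, random bits, and a uniformly random port numbering. The algorithm runs in rounds $1,\dots,T$, for an arbitrary finite $T$. Each node is awake at most $k$ times, where $k\ge1$. The distribution of the execution is invariant under the automorphisms of the tree.

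The \emph{view} $V_t(u)$ consists of the label of $u$ and everything that $u$ has received through round $t$, along with the neighbor that sent it. It determines the next awake round of $u$ and the messages that $u$ sends in that round. A \emph{property} of a node is an event determined by its final view $V_T$. For a neighbor $v$ of $u$, the \emph{branch at $v$} is the collection of labels on the side of $v$ of the edge $uv$.

\begin{lemma}\label{lem:branches}
Given $V_t(u)$, the $d$ branches at the neighbors of $u$ are independent. Moreover, $V_t(v)$ is a function of $V_t(u)$ and the branch at $v$.
\end{lemma}
\begin{proof}
A value of $V_t(u)$ fixes the awake rounds of $u$ and the messages that it sends through round $t$. This gives the second claim. The value occurs exactly when $u$ has the recorded label and each branch, given these messages, returns the recorded replies. This is a product event.
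\end{proof}

In particular, once $V_t(u)$ is given, further conditioning on $V_t(v)$ does not change the law of the other branches at $u$, and these stay independent of the branch at $v$. The same holds with $u$ and $v$ exchanged.

\begin{lemma}\label{lem:harm}
Let $X\in[0,1]$ be a random variable with mean $p>0$, and let $E_1,\dots,E_d$ be independent events. Let $I$ be the set of $i$ with $\Pr[E_i]>0$ and $\E[X\mid E_i]<p/2$. Then $\sum_{i\in I}\Pr[E_i]\le8\ln(1/p)$.
\end{lemma}
\begin{proof}
Let $Z=\sum_{i\in I}\one_{E_i}$ and $m=\E Z$. Under the probability measure with density $X/p$, the mean of $Z$ is at most $m/2$. By Jensen's inequality and independence,
\[pe^{-m/2}\le\E[Xe^{-Z}]\le\E[e^{-Z}]\le e^{-(1-1/e)m}.\]
The claim follows since $1/2-1/e>1/8$.
\end{proof}

Write $h(x)=x\ln(1/x)$, with $h(0)=0$. If $X\in[0,1]$ vanishes outside an event $U$, then concavity gives
\begin{equation}\label{eq:jensen}
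\E\,h(X)\le\E X\cdot\ln\frac{\Pr[U]}{\E X}.
\end{equation}

\subsection{Independent Sets on the Tree}
Fix an edge $uv$. For properties $A$ and $B$, define
\[\varphi_t=\Pr[u\text{ has }A\mid V_t(u)],\qquad\psi_t=\Pr[v\text{ has }B\mid V_t(v)],\qquad Y_t=\E[\varphi_t\psi_t].\]
Put $\epsilon=(\Pr[A]+\Pr[B])/d$. The first lemma limits how fast $Y_t$ can fall.

\begin{lemma}\label{lem:rounds}
Let $t'\le t''$, and suppose that $\varphi_t,\psi_t\le M$ for $t'\le t<t''$. Suppose also that all $\varphi_t$ with $t\ge t'$ vanish outside one event of probability at most $e^D\Pr[A]$, and likewise for $\psi_t$ and $B$. Then
\[Y_{t''}\ge4^{-k}Y_{t'}-8kMD\epsilon.\]
\end{lemma}
\begin{proof}
Consider a round $t\in(t',t'']$. If $u$ is awake, let $\alpha$ be the expectation of $\varphi_t$ given $V_{t-1}(u)$ and the message from $v$ in round $t$, where silence counts as a message. If $u$ sleeps, let $\alpha=\varphi_{t-1}$. Define $\beta$ symmetrically for $v$. By Lemma~\ref{lem:branches},
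\[\E[\varphi_t\psi_t\mid V_{t-1}(u),V_{t-1}(v)]=\alpha\beta.\]

Say that $v$ \emph{harms} $u$ in round $t$ if $\alpha<\varphi_{t-1}/2$. Given $V_{t-1}(u)$, the corresponding events for the $d$ neighbors of $u$ are independent. By Lemma~\ref{lem:harm} with $X=\varphi_t$, their probabilities sum to at most $8\ln(1/\varphi_{t-1})$. By the symmetry between the neighbors,
\[\E\big[\varphi_{t-1}\psi_{t-1}\one\{v\text{ harms }u\}\big]\le\frac{8M}{d}\,\E\big[h(\varphi_{t-1})\one\{u\text{ is awake in round }t\}\big].\]

Now sum over $t$. For each $j\le k$, let $\sigma_j$ be the time just before the $j$th awake round of $u$ after $t'$, or $T$ if there is no such round. This is a stopping time for the views of $u$, so $\E\varphi_{\sigma_j}=\Pr[A]$. By~\eqref{eq:jensen}, $\E h(\varphi_{\sigma_j})\le D\Pr[A]$. The sum is therefore at most $8kMD\Pr[A]/d$. The same argument bounds the harm to $v$.

Let $N_t\le2k$ be the total number of awake rounds of $u$ and $v$ in $(t',t]$, and let $Z_t=2^{N_t}\varphi_t\psi_t$. If neither node is harmed in round $t$, the conditional expectation of $Z_t$ is at least $Z_{t-1}$. Otherwise we lose at most $Z_{t-1}\le4^k\varphi_{t-1}\psi_{t-1}$. Hence
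\[4^kY_{t''}\ge\E Z_{t''}\ge Y_{t'}-4^k\cdot8kMD\epsilon.\qedhere\]
\end{proof}

We now choose $A$ and $B$. Let $\mu=\Pr[u\in S]$, $\theta=1/\ln d$, and $p_t=\Pr[u\in S\mid V_t(u)]$. The \emph{commitment time} $c$ of $u$ is the first $t\ge0$ with $p_t\ge\theta$, or $\infty$ if there is none. Every node of $S$ has $c\le T$. Stopping at $c$ shows that
\begin{equation}\label{eq:commit}
\Pr[c\le T]\le\mu/\theta.
\end{equation}

\begin{lemma}\label{lem:split}
There are properties $A$ and $B$, each implying membership in $S$ and each of probability at least $6^{-4k-2}\mu$, for which one of the following holds.
\begin{enumerate}
\item[(i)] There is a time $t^*$ such that both properties imply $c=t^*$.
\item[(ii)] There are times $0\le t_1<\tau<t_2$ such that:
\begin{itemize}
\item A node with $A$ has $t_1<c\le\tau$ and sleeps throughout $(\tau,t_2]$. Moreover, given its view $V_{c-1}$, sleeping throughout $(\tau,t_2]$ has probability greater than $1/2$.
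\item A node with $B$ has $\tau<c\le t_2$ and sleeps throughout $(t_1,\tau]$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Pr[u\in S,\ c=0]\ge\mu/2$, we are in case (i). Otherwise, consider the nodes of $S$ with $c\ge1$. For such a node and an interval $I$, let the \emph{load} of $I$ be the number of its awake rounds in $I$, plus the conditional expectation of that number given $V_t$, evaluated at $t=c-1$. Load is additive over intervals, and its total is at most $2k$.

We maintain a property $U$ and a window $(t_1,t_2]$ that contains $c$ whenever $U$ holds. Initially, $U=\{u\in S,\ c\ge1\}$ and the window is $(0,T]$. If one value of $c$ accounts for a third of the probability of $U$, we stop in case (i). Otherwise there is a $\tau$ for which the early part $U\cap\{c\le\tau\}$ and the late part $U\cap\{c>\tau\}$ each account for at least a third.
\begin{itemize}
\item If $(\tau,t_2]$ has load at least $1/2$ on at least half of the early part, continue with that subset and the window $(t_1,\tau]$.
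\item Otherwise, if $(t_1,\tau]$ has load at least $1/2$ on at least half of the late part, continue with that subset and the window $(\tau,t_2]$.
\item Otherwise, let $A$ and $B$ be the subsets of the early and late parts on which the respective loads are below $1/2$. By Markov's inequality, we are in case (ii).
\end{itemize}
Each continuation lowers the load of the window by at least $1/2$, so there are at most $4k$ continuations. Each iteration loses at most a factor of $6$ in probability.
\end{proof}

In case (ii), two nodes with $A$ and $B$ never meet in the window. Silence can still carry information, however, and the next lemma accounts for that.

\begin{lemma}\label{lem:window}
In case (ii), if $\Pr[A],\Pr[B]\ge1/d$, then $Y_{t_2}\ge Y_{t_1}/4-8\epsilon$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_{t_1}$ and $\psi=\psi_{t_1}$. Both are at most $\theta$, since $A$ and $B$ imply $c>t_1$. Let $E$ be the event that $v$ sleeps throughout $(t_1,\tau]$. It is determined by $V_{t_1}(v)$. Let $Q$ be the event that $u$ sleeps throughout $(\tau,t_2]$. It is determined by $V_\tau(u)$. Note that $\psi=\psi_\tau$ vanishes outside $E$, and $\varphi_\tau=\varphi_{t_2}$ vanishes outside $Q$. Define
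\begin{align*}
\alpha&=\E[\varphi_\tau\mid V_{t_1}(u),E],&\beta&=\E[\psi_{t_2}\mid V_\tau(v),Q],\\
z&=\Pr[Q\mid V_{t_1}(u)],&z'&=\Pr[Q\mid V_{t_1}(u),E].
\end{align*}
Here we condition on $E$ or $Q$ occurring, and use the value $0$ if the condition has probability zero.

On $Q$, node $v$ hears nothing from $u$ during $(\tau,t_2]$. Conditioning on both views at time $\tau$ and using Lemma~\ref{lem:branches} gives $Y_{t_2}=\E[\varphi_\tau\beta]$. The variable $\beta$ vanishes outside $E$ and is a function of $V_{t_1}(v)$. On $E$, node $u$ hears nothing from $v$ during $(t_1,\tau]$. Conditioning on both views at time $t_1$ thus gives
\begin{equation}\label{eq:ab}
Y_{t_2}=\E[\alpha\beta]\ge\tfrac14\,\E\big[\varphi\psi\,\one\{\alpha\ge\varphi/2,\ \beta\ge\psi/2\}\big].
\end{equation}

We claim that
\begin{equation}\label{eq:z}
\varphi\le z\qquad\text{and}\qquad\varphi\le2\theta z.
\end{equation}
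The first inequality holds because $A$ implies $Q$. For the second, stop at the first $t\in[t_1,\tau)$ with $p_t<\theta$ and $\Pr[Q\mid V_t(u)]>1/2$. Given $V_{t_1}(u)$, such a time exists with probability at most $2z$. It exists whenever $A$ holds, since $t=c-1$ qualifies. At that time, $A$ has conditional probability less than $\theta$. This proves~\eqref{eq:z}.

It remains to bound what the indicator in~\eqref{eq:ab} discards. By~\eqref{eq:jensen}, we have $\theta\,\E h(\varphi)\le\Pr[A]$ and $\theta\,\E h(\psi)\le\Pr[B]$. Given $V_{t_1}(u)$, the analogues of $E$ for the $d$ neighbors of $u$ are independent. Apply Lemma~\ref{lem:harm} to them, once with $X=\varphi_\tau$ and once with $X=\one_Q$. Using $\psi\le\theta\one_E$ and symmetry, we get
\begin{align*}
\E\big[\varphi\psi\,\one\{\alpha<\varphi/2\}\big]&\le(8\theta/d)\,\E h(\varphi)\le8\Pr[A]/d,\\
\E\big[\varphi\psi\,\one\{z'<z/2\}\big]&\le(8\theta/d)\,\E[\varphi\ln(1/z)]\le8\Pr[A]/d.
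\end{align*}
If $z'\ge z/2$, then $\varphi\le4\theta z'$ by~\eqref{eq:z}. On $E$, the probability of $Q$ given both views at time $t_1$ equals $z'$. Therefore
\[\E\big[\varphi\psi\,\one\{z'\ge z/2,\ \beta<\psi/2\}\big]\le4\theta\,\E\big[\one_Q\,\psi\,\one\{\beta<\psi/2\}\big]\le\frac{32\theta}{d}\,\E h(\psi)\le\frac{32\Pr[B]}{d}.\]
The middle inequality is Lemma~\ref{lem:harm}, applied given $V_\tau(v)$, to $X=\psi_{t_2}$ and the analogues of $Q$ for the neighbors of $v$. Substituting the three bounds into~\eqref{eq:ab} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $A$ and $B$ from Lemma~\ref{lem:split}. We may assume that both have probability at least $1/d$, as otherwise $\mu\le6^{4k+2}/d$. In case (i), put $t_1=t_2=t^*$. The labels are independent, so $Y_0=\Pr[A]\Pr[B]$. The set $S$ is independent, so $Y_T=0$.

For $t<t_1$, both properties imply $c>t$, and hence $\varphi_t,\psi_t\le\theta$. Apply Lemma~\ref{lem:rounds} from time $0$ to $t_1$, with $M=\theta$ and $D=\ln d$. In case (ii), apply Lemma~\ref{lem:window} from $t_1$ to $t_2$. For $t\ge t_2$, the variables $\varphi_t$ and $\psi_t$ vanish unless the respective node has $c\le t_2$. By~\eqref{eq:commit}, we can apply Lemma~\ref{lem:rounds} from $t_2$ to $T$, with $M=1$ and $D=\ln(6^{4k+2}\ln d)$. Together,
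\[0=Y_T\ge4^{-2k-1}\Pr[A]\Pr[B]-O\big(k(k+\ln\ln d)\big)\cdot\frac{\Pr[A]+\Pr[B]}{d}.\]
Thus $\min\{\Pr[A],\Pr[B]\}\le2^{O(k)}\ln\ln d/d$, and a bound of the same form follows for $\mu$.
\end{proof}

\subsection{How Far Information Travels}
A \emph{chain from $v$} is a walk $v=w_0,w_1,\dots$ together with times $t_0>t_1>\cdots\ge1$, such that $w_i$ is awake in round $t_i$. We say that it starts at time $t_0$. For a set $U$ of nodes, let $\partial U$ be the set of its nodes that have a neighbor outside $U$.

\begin{lemma}\label{lem:depend}
Let $v\in U$. Suppose that no chain from $v$ starting at a time at most $t$ reaches $\partial U$. Change the network and its labels in any way that preserves the labels in $U$ and the neighborhoods of the nodes in $U\setminus\partial U$. Then these chains and the view $V_t(v)$ stay the same.
\end{lemma}
\begin{proof}
Call $(w,s)$ \emph{relevant} if $w=v$ and $s\le t$, or if one of these chains ends at a neighbor of $w$ at a time greater than $s$. In both cases $w\in U$. We show by induction on $s$ that $V_s(w)$ is unchanged for all relevant pairs. For $s=0$, the view is the label.

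If $(w,s)$ is relevant and $s\ge1$, then so is $(w,s-1)$. Hence whether $w$ is awake in round $s$ is unchanged. If it is awake, then one of the chains ends at $w$ at time $s$. So $w\notin\partial U$, and $(w',s-1)$ is relevant for every neighbor $w'$ of $w$. Thus $w$ receives the same messages. Since the awake status of all relevant pairs is unchanged, so are the chains.
\end{proof}

\begin{lemma}\label{lem:chains}
There is an $R\ge d$, depending only on $k$ and $d$, with $\log^* R=O(k+\log^* d)$, such that the following holds on the $d$-regular tree. With probability at least $1-1/d$, no chain from a given node reaches distance $2R$.
\end{lemma}
\begin{proof}
Let $R_0=0$ and, for $0\le j<k$, let
\[\lambda_j=2k(2R_j+1),\qquad W_j=6\lambda_j(4d^3)^{\lambda_j},\qquad R_{j+1}=R_j+W_j.\]
Put $R=R_k$. Each iteration adds $O(1)$ to the height of the tower, which gives the bound on $\log^* R$.

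Fix a two-way infinite path $\dots,v_{-1},v_0,v_1,\dots$. Let $X_i$ consist of the labels of $v_i$ and of the subtrees hanging off the path at $v_i$. The $X_i$ are independent and identically distributed. Call $v_i$ \emph{$j$-good} if no chain from $v_i$ that starts in one of its first $j$ awake rounds reaches $v_{i-R_j}$ or $v_{i+R_j}$. Every node is $0$-good.

For a fixed $j$, let $x_i$ be the $(j+1)$th awake round of $v_i$ if $v_i$ is $j$-good and has such a round. Otherwise let $x_i=\bot$. By Lemma~\ref{lem:depend}, $x_i$ is a function of $X_{i-R_j},\dots,X_{i+R_j}$, and it is the same function for all $i$. So the values $x_i$ at positions spaced at least $2R_j+1$ apart are independent and identically distributed.

Say that $v_i$ \emph{fails to the right at $j$} if it is $j$-good, but a chain from $v_i$ that starts at time $x_i$ reaches $v_{i+R_{j+1}}$. Define failure to the left symmetrically. A node that is not $k$-good fails at some $j<k$ in some direction.

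Suppose that $v_i$ fails to the right at $j$, and that $v_{i'}$ is $j$-good with $i<i'\le i+W_j$. The chain visits $v_{i'}$ and then continues to $v_{i'+R_j}$. So this visit comes after the first $j$ awake rounds of $v_{i'}$, which gives $x_{i'}<x_i$. Hence, within any block of $W_j$ consecutive positions, the nodes that fail to the right at $j$ have strictly decreasing values $x_i$. For failure to the left, the values are strictly increasing.

If a chain from $v_0$ reaches $v_{2R}$, then none of $v_1,\dots,v_R$ is $k$-good. By the pigeonhole principle, there are a $j$ and a direction such that $y=\lceil R/\lambda_j\rceil$ of these nodes, spaced at least $2R_j+1$ apart, fail at $j$ in that direction. There are at most $2k\cdot2^R$ choices of $j$, the direction, and the positions.

Fix one choice. Divide $1,\dots,R$ into $\ell\le2R/W_j$ blocks of length at most $W_j$, and let them contain $y_1,\dots,y_\ell$ of the chosen positions. The probability of the required strict monotonicity in all blocks is at most
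\[\prod_{p=1}^{\ell}\frac1{y_p!}\le\frac{\ell^y}{y!}\le\Big(\frac{e\ell}{y}\Big)^y\le\Big(\frac{2e\lambda_j}{W_j}\Big)^y\le(4d^3)^{-R}.\]
At most $d^{2R}$ nodes are at distance $2R$ from $v_0$. A union bound gives total probability at most $2k(2d)^{-R}\le1/d$.
\end{proof}

\subsection{Wrap Up}
The following is a quantitative form of standard facts about random regular graphs; see also~\cite{AW10}.

\begin{lemma}\label{lem:graph}
Let $d$ be sufficiently large, $\rho\ge10$, $n_0=d^{3\rho}$, and $\sigma=\ln d/(4d)$. There is a graph on $2n_0$ nodes, with maximum degree at most $d$, such that:
\begin{enumerate}
\item[(A)] every dominating set has at least $\sigma n_0$ nodes;
\item[(B)] for all but a $1/d$ fraction of the nodes $v$, the nodes within distance $\rho$ of $v$ have degree $d$, and their incident edges form a tree.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the union of $d$ independent random perfect matchings between two sides of size $n_0$, and merge parallel edges.

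For (A), fix $\lfloor\sigma n_0\rfloor$ nodes on each side. An unselected right node has no selected neighbor with probability at least $(1-\sigma)^d\ge d^{-1/2}$. The neighbors of the selected left nodes form a union of $d$ independent uniform subsets of a fixed size. The membership indicators of such a union are negatively associated~\cite{JP83}. So the selection is dominating with probability at most $\exp(-n_0d^{-1/2}/2)$. There are only $\exp(O(n_0\ln^2d/d))$ selections, so (A) holds with probability at least $3/4$.

For (B), the exploration from $v$ exposes at most $d^{\rho+2}$ edges. Each leads to an already discovered node with probability at most $2d^{\rho+2}/n_0$. So $v$ is exceptional with probability at most $1/(4d)$. By Markov's inequality, (B) holds with probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=\lceil\exp(C^k)\rceil$ for a large constant $C$. Take $R$ from Lemma~\ref{lem:chains}, for $k+1$ awake rounds, and take the graph of Lemma~\ref{lem:graph} with $\rho=2R$. We show that $\Delta\ge d$ and $n\ge n_0^3$ cannot both hold. This suffices, since $\log\log d=O(k)$ and $\log^*(n_0^3)=O(k)$.

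Suppose that both hold, and pad the graph with isolated nodes to size $n$. Give the original nodes random port numberings and independent uniform identifiers from $[n]$. These are distinct with probability at least $1-2/n_0$, in which case the isolated nodes take unused identifiers.

Stop each node after $k$ awake rounds. Also truncate the algorithm at a sufficiently large finite number of rounds and of random bits. A node that is stopped, or whose behavior is undefined, stays out of $S$. The output is still an MIS with probability at least $1/2$. Finally, add one round in which all nodes wake up, and every node of $S$ with a neighbor in $S$ leaves the set. This changes nothing if $S$ was an MIS. The resulting algorithm uses at most $k+1$ awake rounds, and it always outputs an independent set, on any network and for any labels.

By Lemma~\ref{lem:graph}(A), a uniformly random original node is in $S$ with probability at least $\sigma/4$. So some node satisfying (B) is in $S$ with probability at least $\sigma/4-1/d$. Run the same algorithm on the infinite $d$-regular tree, using the same labels in the ball of radius $2R$ around this node. By Lemmas~\ref{lem:depend} and~\ref{lem:chains}, the two outputs of the node agree with probability at least $1-1/d$. On the tree we therefore have
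\[\mu\ge\frac{\sigma}{4}-\frac2d\ge\frac{\ln d}{32d}.\]
Theorem~\ref{thm:tree} now gives $\ln d\le2^{O(k)}\ln\ln d$, which is false for large enough $C$.
\end{proof}

\section{Conclusion}
The randomized worst-case awake complexity of MIS in the $\LOCAL$ model lies between $\Omega(\log^* n)$ and $O(\sqrt{\log\log n})$. In particular, the constant bound that holds on average cannot be guaranteed for every node.

Two questions remain open. The first is to close this gap, where any progress on the upper bound would also give a better deterministic algorithm. The second is whether $o(\log\log n)$ is possible in $\CONGEST$. Our lower bound holds there, but our algorithm relies on large messages.

\begin{thebibliography}{BFOR24}
\small
\bibitem[ABI86]{ABI86} N. Alon, L. Babai, and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms}, 1986.
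\bibitem[AMP22]{AMP22} J. Augustine, W. K. Moses Jr., and G. Pandurangan. Brief announcement: Distributed MST computation in the sleeping model: Awake-optimal algorithms and lower bounds. \emph{PODC}, 2022. Full version arXiv:2204.08385.
\bibitem[AW10]{AW10} N. Alon and N. Wormald. High degree graphs contain large-star factors. In \emph{Fete of Combinatorics and Computer Science}, 2010.
\bibitem[BDD+25]{BDD25} D. Banasik, V. Dani, F. Dufoulon, A. Gupta, T. P. Hayes, and G. Pandurangan. Energy-efficient maximal independent sets in radio networks. \emph{DISC}, 2025.
\bibitem[BEPS16]{BEPS16} L. Barenboim, M. Elkin, S. Pettie, and J. Schneider. The locality of distributed symmetry breaking. \emph{J. ACM}, 2016.
\bibitem[BFOR24]{BFOR24} A. Balliu, P. Fraigniaud, D. Olivetti, and M. Rabie. Solving sequential greedy problems distributedly with sub-logarithmic energy cost. arXiv:2410.20499, 2024.
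\bibitem[BFS12]{BFS12} G. Blelloch, J. Fineman, and J. Shun. Greedy sequential maximal independent set and matching are parallel on average. \emph{SPAA}, 2012.
\bibitem[BM21]{BM21} L. Barenboim and T. Maimon. Deterministic logarithmic completeness in the distributed sleeping model. \emph{DISC}, 2021.
\bibitem[CDH+18]{CDH18} Y.-J. Chang, V. Dani, T. P. Hayes, Q. He, W. Li, and S. Pettie. The energy complexity of broadcast. \emph{PODC}, 2018.
\bibitem[CGP20]{CGP20} S. Chatterjee, R. Gmyr, and G. Pandurangan. Sleeping is efficient: MIS in $O(1)$-rounds node-averaged awake complexity. \emph{PODC}, 2020.
\bibitem[CKP19]{CKP19} Y.-J. Chang, T. Kopelowitz, and S. Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J. Comput.}, 2019.
\bibitem[Coh97]{Coh97} E. Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 1997.
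\bibitem[DMP23]{DMP23} F. Dufoulon, W. K. Moses Jr., and G. Pandurangan. Distributed MIS in $O(\log\log n)$ awake complexity. \emph{PODC}, 2023. Full version arXiv:2204.08359.
\bibitem[DPR26]{DPR26} F. Dufoulon, G. Pandurangan, and P. Robinson. Tight energy lower bounds for distributed graph algorithms. \emph{DISC}, 2026. arXiv:2608.18992.
\bibitem[FN18]{FN18} M. Fischer and A. Noever. Tight analysis of parallel randomized greedy MIS. \emph{SODA}, 2018.
\bibitem[Fra82]{Fra82} P. Frankl. An extremal problem for two families of sets. \emph{European J. Combin.}, 1982.
\bibitem[GP22]{GP22} M. Ghaffari and J. Portmann. Average awake complexity of MIS and matching. \emph{SPAA}, 2022. arXiv:2305.06120.
\bibitem[GP23]{GP23} M. Ghaffari and J. Portmann. Distributed MIS with low energy and time complexities. \emph{PODC}, 2023. arXiv:2305.11639.
\bibitem[JP83]{JP83} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.}, 1983.
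\bibitem[KKT95]{KKT95} D. Karger, P. Klein, and R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM}, 1995.
\bibitem[KMW16]{KMW16} F. Kuhn, T. Moscibroda, and R. Wattenhofer. Local computation: Lower and upper bounds. \emph{J. ACM}, 2016.
\bibitem[KS26]{KS26} S. Khoury and A. Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.
\bibitem[Lin92]{Lin92} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 1992.
\bibitem[Lub86]{Lub86} M. Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.}, 1986.
\bibitem[RV17]{RV17} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.}, 2017.
\end{thebibliography}

\end{document}
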